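\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Expander-dressed Fermi-Hubbard model as an exactly solvable quantum chemistry benchmark that is hard for DMRG in every orbital basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exactly solvable Hamiltonians provide reference energies for quantum chemistry algorithms at sizes where diagonalization is impossible. The orbital-rotated Fermi-Hubbard model is such a benchmark, but its difficulty for the density matrix renormalization group (DMRG) comes from the choice of orbitals, and we show that it can be removed in polynomial time.
We then construct the expander-dressed Fermi-Hubbard model on $N$ spatial orbitals. It has the ground-state energy and low-lying spectrum of the Hubbard chain, $\Theta(N^4)$ Pauli terms, and spin-free, real, positive semidefinite two-electron integrals with eightfold symmetry.
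We prove that a matrix product state needs bond dimension $e^{\Omega(N)}$ to reach a small constant energy error per electron, however the orbitals are chosen. For every $\delta>0$ we also give a family on which matrix product states and tree tensor networks of bond dimension up to $e^{cN}$, with unrestricted orbital optimization, recover at most a fraction $\delta$ of the correlation energy. The bounds are asymptotic and use no complexity assumption.
\end{abstract}

\maketitle

\section{Introduction}

Electronic structure is one of the main intended applications of quantum computers. New algorithms for it should be tested where classical methods fail, but such instances rarely come with a reliable reference energy. A good benchmark therefore has three properties: its ground-state energy is known, its Hamiltonian has molecular form, and the leading classical solvers cannot reach that energy cheaply.

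Kojima, Kamoshita and Kanno~\cite{orfh} proposed the orbital-rotated Fermi-Hubbard (ORFH) model for this purpose. They applied a random spin-mixing rotation to the Hubbard chain, whose energy is given by the Bethe ansatz~\cite{liebwu}. The rotation raises the number of terms from $O(N)$ to $O(N^4)$, and on 16 sites it greatly increased the error of the density matrix renormalization group (DMRG)~\cite{white}. They left open a spin-symmetric version and the scaling of the error with the bond dimension. Wang \emph{et al.}~\cite{wang} later constructed several planted classes with the molecular symmetries, and Kalev and Hen~\cite{kalev} constructed planted Pauli Hamiltonians. For the chemistry benchmarks, the evidence of difficulty is numerical or heuristic.

DMRG, however, can optimize its orbitals~\cite{krumnow,werner}, and a difficulty created by a rotation disappears when the rotation is reversed. The mean-field, active-space and geminal classes of Ref.~\cite{wang} also have ground states of small bond dimension in the orbitals used for planting. Existing lower bounds do not supply a replacement. Graswald and Friesecke~\cite{graswald} gave a wavefunction whose exact bond dimension is maximal under all \emph{reorderings} of a fixed basis. Anschuetz \emph{et al.}~\cite{anschuetz} obtained polynomial bounds for random interacting fermions, whose energies are not known exactly. Herasymenko \emph{et al.}~\cite{herasymenko} allow arbitrary Gaussian operations, but bound circuit depth. The exponential Gaussian-rank bounds of Refs.~\cite{wei,reardon} concern tensor powers, which have constant bond dimension. To our knowledge, no exactly solvable two-body Hamiltonian was known to require superpolynomial bond dimension in every orbital basis.

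In this paper we construct one, the expander-dressed Fermi-Hubbard (EDFH) model. Each electron is confined to its own block of orbitals, and the binary digits of its orbital label act as qubits. Two qubits per block carry the Hubbard chain. The others form Bell pairs along the edges of an expander graph. These ingredients have precedents: qubits have been encoded in fermionic occupations~\cite{liu}, orbital pseudospins are standard~\cite{kugel}, and entangled pairs on edges are the basic form of commuting two-body models~\cite{bravyivyalyi,hastings}. Our sum-of-squares and number-penalty terms resemble those of Ref.~\cite{wang}. Our contribution is their exact realization with molecular integrals, together with an energy bound that holds in all orbital bases at once.

Section~\ref{sec:ham} defines the model and gives its low-lying spectrum. Section~\ref{sec:mol} compares it with molecular Hamiltonians. Section~\ref{sec:solvers} shows that the ORFH rotation can be undone and then gives the main results, Theorems~\ref{thm:mps} and~\ref{thm:corr}. Section~\ref{sec:concl} discusses their limits. The lemmas are proved in the Appendices. All results are analytical.

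\section{\label{sec:ham}Construction of the Expander-Dressed Fermi-Hubbard Hamiltonian}

\subsection{1D Fermi-Hubbard model}

We start from the open chain of $n$ sites with chemical potential $U/2$,
\begin{multline}
H_{\rm FH}=-t\sum_{v=1}^{n-1}\sum_{\sigma}(c^\dagger_{v\sigma}c_{v+1,\sigma}+\mathrm{h.c.})\\
+U\sum_{v=1}^n\Big[\hat n_{v\uparrow}\hat n_{v\downarrow}-\tfrac12(\hat n_{v\uparrow}+\hat n_{v\downarrow})\Big],
\end{multline}
where $t,U>0$. Its lowest eigenvalue is denoted by $E_0$. Like the ring, the open chain is solved by the Bethe ansatz~\cite{liebwu,schulz}.

A Jordan-Wigner transformation for each spin species gives a ladder of qubits $(v,\alpha)$, $\alpha=1,2$~\cite{shastry}. After the rotation $Y\to Z$, $Z\to-Y$ on every qubit it reads
\begin{multline}\label{eq:ladder}
H_{\rm FH}\simeq-\frac t2\sum_{v<n,\,\alpha}(X_{v\alpha}X_{v+1,\alpha}+Z_{v\alpha}Z_{v+1,\alpha})\\
+\frac U4\sum_v(Y_{v1}Y_{v2}-1).
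\end{multline}
The matrices $X$, $Z$ and $Y\otimes Y$ are real and symmetric. This will give the integrals their eightfold symmetry.

\subsection{Orbital blocks on an expander graph}

Fix $\Delta\ge3$ and an even $n\ge4$. Take a $\Delta$-regular bipartite multigraph on the vertices $1,\dots,n$ whose adjacency eigenvalues, apart from one each at $\pm\Delta$, have modulus at most
\begin{equation}
\lambda=2\sqrt{\Delta-1}.
\end{equation}
Such graphs exist for all these $\Delta$ and $n$~\cite{mss} and can be built in polynomial time~\cite{cohen}. We call the edges \emph{links} and fix a perfect matching $\mathcal M$ among them, which every regular bipartite multigraph has.

Vertex $v$ carries a block of $d=2^{\Delta+2}$ spatial orbitals, so that $N=nd$. An orbital of the block is labeled by one bit for each link at $v$ and by two chain bits $(v,1),(v,2)$. The degree $\Delta$ is a constant as $N$ grows.

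Let $E_{pq}=\sum_\sigma a^\dagger_{p\sigma}a_{q\sigma}$. A real symmetric matrix $L$ defines the spin-free operator $\hat L=\sum_{pq}L_{pq}E_{pq}$. The identity on block $v$ gives its electron number $N_v$. The Pauli matrices on a bit $j$ give $\hat X_j$ and $\hat Z_j$, and $Y\otimes Y$ on the chain bits of $v$ gives $\hat Y_v$. For bits $j,k$ in different blocks, define
\begin{equation}
B_{jk}=\tfrac14\big[(\hat X_j-\hat X_k)^2+(\hat Z_j-\hat Z_k)^2\big].
\end{equation}
We write $B_\ell$ when $j,k$ are the two ends of a link $\ell$, and $B_{v\alpha}$ when they are $(v,\alpha)$ and $(v+1,\alpha)$.

One more term fixes the electron spins. For $\ell=(u,v)\in\mathcal M$, label the orbitals of $u$ and $v$ by the bit of $\ell$ and a string $y$ of the remaining bits. Define
\begin{equation}
\begin{gathered}
T_{yy'}=E_{u0y,\,v1y'}-E_{u1y,\,v0y'},\\
K_\ell=\sum_{y,y'}(T_{yy'}+T_{yy'}^\dagger)^2 .
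\end{gathered}
\end{equation}
For $J\ge\max(t,U)$, the EDFH Hamiltonian is
\begin{equation}\label{eq:H}
H=H_{\rm c}+J\sum_\ell B_\ell+\frac J4\sum_{\ell\in\mathcal M}(K_\ell-d+2)+Jd\,F,
\end{equation}
where
\begin{align}
H_{\rm c}&=t\sum_{v<n,\,\alpha}(B_{v\alpha}-1)+\frac U4\sum_v(\hat Y_v-N_v),\\
F&=\sum_v(N_v-1)^2 .
\end{align}
A benchmark instance is $H$ written in randomly rotated real spatial orbitals.

\subsection{Exact solution}

A singly occupied block is a register of $\Delta+2$ orbital qubits and one spin. Let $\Pi_\ell$ project onto the states in which both blocks of $\ell$ are singly occupied. On these states, let $\Phi_\ell$ project the two qubits of $\ell$ onto $(|00\rangle+|11\rangle)/\sqrt2$, and let $S_\ell$ swap the two spins. Set $P_\ell=\Pi_\ell\Phi_\ell$ and
\begin{equation}
V=\sum_\ell(1-P_\ell)+\frac d2F .
\end{equation}
The terms of $V$ commute. They count broken Bell pairs and wrongly occupied blocks.

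\begin{lemma}\label{lem:op}
(a) $K_\ell$ commutes with $\Pi_\ell$ and equals $d-2(1-2\Phi_\ell)S_\ell$ on its range.
(b) On the whole Fock space, $H-E_0\ge JV$.
\end{lemma}

The proof is in Appendix~\ref{app:op}.

\begin{theorem}\label{thm:spec}
Every eigenvalue of $H_{\rm FH}$ is an eigenvalue of $H$ with an $n$-electron spin-singlet eigenvector. Below $E_0+J$ the two spectra coincide, including multiplicities. In particular, the ground-state energy of $H$ is $E_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:op}, the sector with all $N_v=1$ is invariant, and $H\ge E_0+Jd/2$ on its complement. Inside the sector,
\begin{equation}\label{eq:B}
B_{jk}=1-\tfrac12(X_jX_k+Z_jZ_k),
\end{equation}
so $H_{\rm c}$ is the operator~\eqref{eq:ladder} on the chain qubits. Hence
\begin{equation}\label{eq:mott}
H=H_{\rm FH}+J\sum_\ell B_\ell+\frac J2\sum_{\ell\in\mathcal M}\big[1-(1-2\Phi_\ell)S_\ell\big].
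\end{equation}
The operator $B_\ell$ has eigenvalues $0,1,1,2$ and kernel $\Phi_\ell$. Each bracket is twice a projector, which for $\Phi_\ell=1$ is the spin-triplet projector. The last two sums thus consist of commuting terms with eigenvalues in $\{0,J,2J\}$. They act only on link qubits and spins, where their common kernel is one state: Bell pairs on all links and spin singlets on $\mathcal M$.
\end{proof}

\section{\label{sec:mol}Comparison to Molecular Hamiltonians}

\subsection{Properties of the Hamiltonian operator}

A nonrelativistic molecular Hamiltonian in real orbitals is, up to a constant,
\begin{equation}\label{eq:molform}
\sum_{pq}h_{pq}E_{pq}+\frac12\sum_{pqrs}(pq|rs)(E_{pq}E_{rs}-\delta_{qr}E_{ps}).
\end{equation}
Here $h$ is real symmetric. The integrals $(pq|rs)$ are real, eightfold symmetric, and positive semidefinite as a matrix in the pairs $pq$ and $rs$. The ORFH model does not have this form, since its rotation mixes spins.

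\begin{proposition}\label{prop:form}
$H$ has the form~\eqref{eq:molform} with all these properties. After a Haar-random rotation in $SO(N)$ it almost surely has at least $N(N-1)(N-2)(N-3)$ Jordan-Wigner Pauli terms.
\end{proposition}

\begin{proof}
Apart from a constant and a real spin-free one-body operator, $H=\sum_ag_a\hat L_a^2$ with $g_a>0$ and real symmetric $L_a$. Therefore
\begin{equation}\label{eq:eri}
(pq|rs)=2\sum_ag_a(L_a)_{pq}(L_a)_{rs},
\end{equation}
which proves the first claim in every real basis.

With $a=(\gamma+i\gamma')/2$ we have $\hat L=\operatorname{tr}L+\frac i2\sum_{pq\sigma}L_{pq}\gamma_{p\sigma}\gamma'_{q\sigma}$. So the Pauli string $\gamma_{p\uparrow}\gamma'_{q\uparrow}\gamma_{r\downarrow}\gamma'_{s\downarrow}$ has coefficient $-(pq|rs)/4$. This is a polynomial in the rotation, and $SO(N)$ is connected. It therefore suffices to find, for distinct $p,q,r,s$, one rotation for which it is nonzero.

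Choose a link $\ell=(u,v)$. Let orbitals $o_1,o_3$ of $u$ have $\ell$-bits $0,1$, and let orbitals $o_2,o_4$ of $v$ have $\ell$-bits $1,0$, with all other bits zero. Take $p,q=(o_1\pm o_2)/\sqrt2$ and $r,s=(o_3\pm o_4)/\sqrt2$. Then
\[
L_{pq}L_{rs}=\tfrac14(L_{11}-L_{22})(L_{33}-L_{44}).
\]
This vanishes for the $Z$ term of $B_\ell$. Every other $L_a$ has $L_{11}=L_{33}$ and $L_{22}=L_{44}$, so it contributes a square to Eq.~\eqref{eq:eri}. The contribution of $N_u$ is strictly positive.
\end{proof}

\subsection{Hartree-Fock energy and electronic correlation}

Let $E_{\rm HF}$ be the lowest energy of any $n$-electron Slater determinant, with no symmetry restriction. Consider the determinant with one spin-up electron in the all-zero orbital of each block. In Eq.~\eqref{eq:mott} it has energy at most $0$ for the chain, $J/2$ for each of the $\Delta n/2$ links, and a further $J/2$ for each link of $\mathcal M$. Since $E_0\ge-(2t+U/2)n$, the correlation energy obeys
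\begin{equation}\label{eq:hf}
E_{\rm HF}-E_0\le\tfrac14Jn(\Delta+11).
\end{equation}
For large $\Delta$, the proof of Theorem~\ref{thm:corr} shows that this bound is sharp to leading order.

\section{\label{sec:solvers}Benchmarking Ground-State Solvers}

An \emph{orbital basis} will mean any ordered orthonormal basis of the $2N$ spin orbitals. It may be complex, mix spins, and depend on the instance. A matrix product state (MPS) has bond dimension $D$ if its Schmidt rank is at most $D$ across every cut of this ordering.\footnote{An MPS whose sites are spatial orbitals has bond dimension at most $2D$ in this sense.} A tree tensor network is defined in the same way, with the orbitals at the leaves of an arbitrary binary tree and one cut for each edge. We write $E(\psi)=\langle\psi|H|\psi\rangle$ for normalized $\psi$.

\subsection{DMRG for the orbital-rotated model}

We first explain why a new model is needed. The argument adapts simultaneous diagonalization of tensors~\cite{leurgans}.

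\begin{proposition}
From the integrals of an $N$-site ORFH Hamiltonian, one can find with probability one an orbital basis with the following property. For every $k$, some MPS of bond dimension $2^k$ has energy error at most $4t\lceil N/k\rceil$. The procedure uses polynomially many arithmetic operations and one $2N\times2N$ diagonalization.
\end{proposition}

\begin{proof}
Let $f_i,f_i'\in\mathbb C^{2N}$ be the hidden spin orbitals of site $i$, and let $\pi_i$ project onto their span. On two-electron states the normal-ordered interaction is $U\sum_i|f_i\wedge f_i'\rangle\langle f_i\wedge f_i'|$. Apply it to a Gaussian random vector and write the result as an antisymmetric matrix,
\[
M=\sum_ix_i(f_if_i'^{\,T}-f_i'f_i^T).
\]
The $x_i$ are independent Gaussians, and $MM^\dagger=\sum_i|x_i|^2\pi_i$. Its eigenspaces are almost surely the sites. For the one-body matrix $h$ and $i\ne j$, we have $\pi_ih\pi_j\ne0$ exactly when the sites are adjacent. This recovers their order on the ring.

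Now remove $\lceil N/k\rceil$ hopping bonds, each of norm $2t$, to leave segments of at most $k$ sites. The product of the segment ground states has bond dimension at most $2^k$. Its energy error is at most twice the norm of the removed terms.
\end{proof}

Thus a fixed energy error per site in the ORFH model requires only a bond dimension independent of $N$.

\subsection{DMRG for the expander-dressed model}

The situation for $H$ is the opposite.

\begin{theorem}\label{thm:mps}
Let $\psi$ be an $n$-electron MPS of bond dimension $D$ in any orbital basis. For every $\beta\ge1$,
\begin{multline}\label{eq:main}
\ln(2ND)\ge\frac{(\Delta-\lambda)n}{4}\ln\frac{2}{1+e^{-\beta}}\\
-12ne^{-\beta d/2}-\beta\,\frac{E(\psi)-E_0}{J}.
\end{multline}
In particular, for every $\Delta\ge3$,
\begin{equation}\label{eq:explicit}
E(\psi)-E_0\le\frac{Jn}{200}\quad\Longrightarrow\quad D\ge\frac{e^{n/100}}{2N}.
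\end{equation}
\end{theorem}

For large degree, tensor networks below an exponential size hardly improve on a single determinant.

\begin{theorem}\label{thm:corr}
For every $0<\delta<1$ there are $\Delta_0$ and $n_0$ such that the following holds for $\Delta\ge\Delta_0$ and $n\ge n_0$. Every $n$-electron MPS or tree tensor network $\psi$, in any orbital basis, with $D\le\exp(\delta^3\Delta n/600)$ satisfies
\begin{equation}
E_{\rm HF}-E(\psi)\le\delta\,(E_{\rm HF}-E_0).
\end{equation}
\end{theorem}

The idea is to cut the electrons instead of the orbitals. In any basis, an MPS is a short sum of antisymmetrized products of two states with $n/2$ electrons each. When every block holds one electron, such a product is a superposition of terms that assign each block to one of the two factors. Every assignment separates many links, and a separated link cannot hold a Bell pair.

To make this precise, call $\varphi_1\wedge\dots\wedge\varphi_m$ an \emph{$(m,s)$-product} if each $\varphi_i$ is a unit vector with a definite number of electrons, at most $s$, and these numbers sum to $n$. The wedge multiplies the creation polynomials of the factors. The factors may share orbitals, and vacuum factors are allowed. Define
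\begin{equation}
\xi_{m,s}(\psi)=\inf\Big\{\Big(\sum_a|c_a|\Big)^2:\ \psi=\sum_ac_a\chi_a\Big\},
\end{equation}
where the $\chi_a$ are $(m,s)$-products. This quantity does not refer to an orbital basis. It is modeled on the stabilizer extent~\cite{extent} and measures particle entanglement~\cite{haque}. A related basis-independent bound on mode entanglement was given for four modes in Ref.~\cite{gigena}.

\begin{lemma}\label{lem:energy}
Let $m\ge2$, $s\ge1$, $\beta>0$, and suppose that $\eta=m^2e^{-\beta d/2}\le1/2$. Every normalized $n$-electron state satisfies
\begin{multline}\label{eq:master}
\beta\,\frac{E(\psi)-E_0}{J}\ge\frac{(\Delta-\lambda)(n-s)}{2}\ln\frac{2}{1+e^{-\beta}}\\
-n\ln(m-1)-3\eta n-\ln\xi_{m,s}(\psi).
\end{multline}
\end{lemma}

\begin{lemma}\label{lem:extent}
Let $\psi$ be a normalized $n$-electron state of bond dimension $D$ in some orbital basis.
(a) For an MPS, $\xi_{2,n/2}(\psi)\le2ND$.
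(b) For a tree tensor network and $2\le m\le n$, $\xi_{m,2n/m}(\psi)\le(4NnD)^{m-1}$.
\end{lemma}

These are proved in Appendices~\ref{app:energy} and~\ref{app:extent}.

\begin{proof}[Proof of Theorem~\ref{thm:mps}]
Use Lemma~\ref{lem:energy} with $m=2$ and $s=n/2$, together with Lemma~\ref{lem:extent}(a). The condition on $\eta$ holds because $d\ge32$, and the term $n\ln(m-1)$ vanishes. For Eq.~\eqref{eq:explicit}, take $\beta=\ln3$ and use $\Delta-\lambda\ge3-2\sqrt2$. The right side of Eq.~\eqref{eq:main} is then at least $(0.0173-0.0055)n>n/100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
An MPS is a network on a comb-shaped tree with bond dimension $\max(D,2)$, so it suffices to treat trees. Take $m=\lceil16/\delta\rceil$, $s=2n/m\le\delta n/8$, and $\beta=\delta/2$. Then $\eta\to0$ as $\Delta\to\infty$, and
\[
\ln\frac2{1+e^{-\beta}}=\frac\beta2-\ln\cosh\frac\beta2\ge\frac\beta2\Big(1-\frac\delta8\Big).
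\]
Divide Eq.~\eqref{eq:master} by $\beta\Delta n/4$ and use Lemma~\ref{lem:extent}(b):
\begin{multline*}
\frac{4(E(\psi)-E_0)}{J\Delta n}\ge\Big(1-\frac\lambda\Delta\Big)\Big(1-\frac\delta8\Big)^2\\
-\frac{8(\ln m+3\eta)}{\delta\Delta}-\frac{128\ln(4NnD)}{\delta^2\Delta n}.
\end{multline*}
For $n\ge n_0(\delta)$ we have $\ln(4NnD)\le\delta^3\Delta n/512$, uniformly in $\Delta$, so the last fraction is at most $\delta/4$. The right side is therefore at least $1-\delta/2-o(1)$ as $\Delta\to\infty$. With Eq.~\eqref{eq:hf}, this gives $E(\psi)-E_0\ge(1-\delta)(E_{\rm HF}-E_0)$ for large $\Delta$.
\end{proof}

The exponent in Theorem~\ref{thm:mps} is sharp to leading order in $\Delta$. Let $D_*$ be the smallest MPS bond dimension, over all orbital bases, that reaches a fixed absolute error such as chemical accuracy. At fixed $\Delta$,
\begin{equation}
\frac{\Delta-\lambda}4\,n-O(\ln n)\le\log_2D_*\le\frac{\Delta+\lambda+6}4\,n+O(1).
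\end{equation}
The lower bound is Eq.~\eqref{eq:main} with $\beta=\ln n$. For the upper bound, use the block orbitals and alternate blocks from the two sides of the bipartite graph. The indicator vector of any initial set of blocks then has squared overlap at most $1/n$ with the adjacency eigenvector at $-\Delta$. Evaluating the graph Laplacian on it shows that at most $(\Delta+\lambda)n/4+2\Delta/n$ links leave the set. Each contributes a factor $2$ to the Schmidt rank of the exact ground state. The spins and chain qubits contribute at most $2^{n/2}4^{n/2}$, and a cut inside a block adds a factor of at most $2d+1$.

\subsection{Other solvers}

The function $\xi_{m,s}^{1/2}$ obeys the triangle inequality, and a determinant is a $(2,n/2)$-product. Theorem~\ref{thm:mps} therefore also holds for a normalized sum $\sum_ac_a\psi_a$ of MPSs, each in its \emph{own} orbital basis, with $D$ replaced by $D(\sum_a|c_a|)^2$. It holds for selected configuration interaction, including its quantum-selected version~\cite{qsci}, with $2ND$ replaced by the number of determinants.

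For a quantum computer that is given the construction, the dressing adds little to the cost of state preparation. Starting from the Hubbard ground state, one prepares the Bell pairs and singlets and converts each block to occupation numbers with a constant-size circuit. The orbital rotation then takes $O(N^2)$ gates~\cite{kivlichan}.

\section{\label{sec:concl}Conclusion}

We have constructed a benchmark that keeps the Bethe-ansatz energy and the $N^4$ term count of the ORFH approach and has the spin and permutation symmetries of molecular integrals. Its difficulty for DMRG is proved, grows exponentially with size, and survives every change of orbitals. For large degree, tensor networks below an exponential size miss almost all of the correlation energy.

The results have limits. The constants are small, so the bounds become informative only for large $N$. The filling is one electron per $d$ orbitals, and the integrals are not derived from a molecular geometry. The theorems concern variational families and do not assert hardness for all classical algorithms, since a solver that identifies the blocks can use the exact solution.

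Two extensions remain open here. One is to allow Bogoliubov transformations, as in Gaussian-augmented MPSs~\cite{puri}. The other is a half-filled model with a larger exponent, which would bring the guarantee closer to current active-space sizes.

\appendix

\section{\label{app:op}Proof of Lemma~\ref{lem:op}}

\emph{Part (a).} Write $T_{yy'}=\sum_{ij}\tau_{ij}a^\dagger_{ui}a_{vj}$, where $i,j$ label the spin orbitals of a block and
\[
\tau=\epsilon\otimes|y\rangle\langle y'|\otimes1_{\rm spin},\qquad\epsilon=|0\rangle\langle1|-|1\rangle\langle0| .
\]
Both $T^2$ and $T^{\dagger2}$ annihilate the range of $\Pi_\ell$, while $TT^\dagger+T^\dagger T$ conserves $N_u$ and $N_v$. So this range is invariant under the Hermitian operator $K_\ell$. On it, the anticommutation relations give
\[
TT^\dagger+T^\dagger T=\tau\tau^T\otimes1+1\otimes\tau^T\tau-2(\tau\otimes\tau^T)\,\mathrm{SWAP},
\]
where SWAP exchanges all labels of the two blocks.

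Sum over $y$ and $y'$, each of which takes $d/2$ values. The first two terms give $d$. In the last, $\sum_{yy'}|y\rangle\langle y'|\otimes|y'\rangle\langle y|$ cancels the swap of the $y$ labels. The spins are swapped by $S_\ell$. On the link qubits, $(\epsilon\otimes\epsilon^T)\,\mathrm{SWAP}$ fixes $|01\rangle$ and $|10\rangle$ and exchanges $|00\rangle$ with $-|11\rangle$, so it equals $1-2\Phi_\ell$.

\emph{Part (b).} Call a block with $N_v\ne1$ a \emph{defect}. The number of defects is at most $F$. Each $B_\ell$ is nonnegative and conserves every $N_v$. By Eq.~\eqref{eq:B}, $B_\ell\ge\Pi_\ell-P_\ell$, and so
\begin{equation}\label{eq:a1}
\sum_\ell B_\ell\ge\sum_\ell(1-P_\ell)-\Delta F .
\end{equation}
Part (a) and $K_\ell\ge0$ give $K_\ell-d+2\ge-d(1-\Pi_\ell)$. Since $\mathcal M$ is a matching,
\begin{equation}\label{eq:a2}
\sum_{\ell\in\mathcal M}(K_\ell-d+2)\ge-dF .
\end{equation}

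The operator $H_{\rm c}$ also conserves every $N_v$, so fix their values. A defect touches at most two chain bonds, each bounded below by $-2t$. Its on-site term is at least $-UN_v/2\ge-U(N_v-1)^2$. The remaining terms are those of Eq.~\eqref{eq:ladder} that avoid the defects, and their sum is at least $E_0$. To see this, extend their ground state by maximally mixed qubits on the defects and use it as a trial state for Eq.~\eqref{eq:ladder}. The omitted terms have nonpositive expectation in it. Hence
\begin{equation}\label{eq:a3}
H_{\rm c}\ge E_0-(4t+U)F\ge E_0-5JF .
\end{equation}
Inserting Eqs.~\eqref{eq:a1}--\eqref{eq:a3} into Eq.~\eqref{eq:H} leaves the coefficient $J(3d/4-\Delta-5)$ in front of $F$. This is at least $Jd/2$, because $d/4=2^\Delta\ge\Delta+5$. \hfill$\square$

\section{\label{app:energy}Proof of Lemma~\ref{lem:energy}}

Put $W=e^{-\beta V}$, $z=(1+e^{-\beta})/2$, and $w=(\Delta-\lambda)(n-s)/2$. We show that every $(m,s)$-product $\chi=\varphi_1\wedge\dots\wedge\varphi_m$ obeys
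\begin{equation}\label{eq:prod}
\langle\chi|W|\chi\rangle\le z^w(m-1)^n(1+3\eta)^n .
\end{equation}
This suffices. By the triangle inequality for $\|W^{1/2}\psi\|$, the expectation $\langle\psi|W|\psi\rangle$ is at most $\xi_{m,s}(\psi)$ times the right side. Lemma~\ref{lem:op}(b) and Jensen's inequality give
\[
e^{-\beta(E(\psi)-E_0)/J}\le e^{-\beta\langle\psi|V|\psi\rangle}\le\langle\psi|W|\psi\rangle ,
\]
and taking logarithms yields Eq.~\eqref{eq:master}.

\emph{Step 1: cuts.} The graph Laplacian is at least $\Delta-\lambda$ on vectors orthogonal to the constants. So at least $(\Delta-\lambda)|\mathcal S|(n-|\mathcal S|)/n$ links leave any vertex set $\mathcal S$. Summing over parts, any partition into parts of size at most $s$ separates at least $w$ links.

\emph{Step 2: occupation sectors.} Let $\mathfrak h_v$ be the one-electron space of block $v$. The states with occupation vector $\kappa=(\kappa_v)_v$ form $\bigotimes_v\bigwedge^{\kappa_v}\mathfrak h_v$. Decompose $\varphi_i=\sum_\kappa\varphi_i[\kappa]$ accordingly. The component of $\chi$ with occupations $\nu$ is
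\begin{equation}\label{eq:split}
\chi[\nu]=\sum_{\kappa^1+\dots+\kappa^m=\nu}\varphi_1[\kappa^1]\wedge\dots\wedge\varphi_m[\kappa^m].
\end{equation}
Since $W$ conserves $\nu$, we can treat each $\nu$ separately.

Fix one term $\zeta$ of Eq.~\eqref{eq:split}, and let $\theta=\bigotimes_i\varphi_i[\kappa^i]$ be the ordinary tensor product of its factors. Then $\zeta=\pm(\bigotimes_v\mu_v)\theta$, where $\mu_v$ is exterior multiplication within block $v$. The sign depends only on the $\kappa^i$. On antisymmetric tensors, $\mu_v$ is the antisymmetrizing projector times $(\nu_v!/\prod_i\kappa^i_v!)^{1/2}$. Thus $\mu_v$ is the identity for $\nu_v\le1$, and otherwise
\[
\|\mu_v\|^2\le m^{\nu_v}\le m^{2(\nu_v-1)^2}.
\]
In the sector $\nu$, the projector $P_\ell$ is zero if $\ell$ touches a defect. Otherwise it is $\Phi_\ell$ and acts on blocks where $\mu_v$ is the identity. With $F(\nu)=\sum_v(\nu_v-1)^2$, it follows that
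\begin{equation}\label{eq:b1}
\|W^{1/2}\zeta\|^2\le\eta^{F(\nu)}\langle\theta|\prod_\ell e^{-\beta(1-P_\ell)}|\theta\rangle .
\end{equation}

\emph{Step 3: separated links.} Let $\mathcal S_i$ consist of the singly occupied blocks whose electron belongs to factor $i$, so that $|\mathcal S_i|\le s$. Make each defect a part by itself. By Step 1, this partition separates at least $w$ links.

Let $\mathcal C$ be the set of links that join two different sets $\mathcal S_i$. For any $\mathcal C'\subseteq\mathcal C$,
\begin{equation}\label{eq:bell}
\langle\theta|\prod_{\ell\in\mathcal C'}\Phi_\ell|\theta\rangle\le2^{-|\mathcal C'|}\|\theta\|^2 .
\end{equation}
Indeed, each Bell bra is $2^{-1/2}$ times an index contraction between two different factors of $\theta$. Contract the factors one at a time. Each step is a matrix product, and the Frobenius norm is submultiplicative. So the contracted tensor has norm at most $\prod_i\|\varphi_i[\kappa^i]\|=\|\theta\|$.

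Expand $e^{-\beta(1-\Phi_\ell)}=e^{-\beta}+(1-e^{-\beta})\Phi_\ell$ for $\ell\in\mathcal C$. By Eq.~\eqref{eq:bell}, the product over $\mathcal C$ has expectation at most $z^{|\mathcal C|}\|\theta\|^2$. Each link at a defect contributes the scalar $e^{-\beta}\le z$. All other factors in Eq.~\eqref{eq:b1} commute with these and are at most one. Therefore
\begin{equation}\label{eq:b2}
\|W^{1/2}\zeta\|^2\le\eta^{F(\nu)}z^w\prod_i\|\varphi_i[\kappa^i]\|^2 .
\end{equation}

\emph{Step 4: interference.} Define
\[
p(\rho)=\sum_{\kappa^1+\dots+\kappa^{m-1}=\rho}\ \prod_{i<m}\|\varphi_i[\kappa^i]\|^2 ,
\]
so that $\sum_\rho p(\rho)=1$. For $\sum_v\rho_v\le n$ this sum has at most $(m-1)^n$ terms, since each arises by assigning every electron to one of $m-1$ factors. Two uses of the Cauchy-Schwarz inequality give
\begin{multline*}
\sum_{\kappa^1+\dots+\kappa^m=\nu}\prod_i\|\varphi_i[\kappa^i]\|\\
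\le(m-1)^{n/2}\sum_\kappa\|\varphi_m[\kappa]\|\sqrt{p(\nu-\kappa)}\le(m-1)^{n/2}.
\end{multline*}
By Eqs.~\eqref{eq:split} and~\eqref{eq:b2} and the triangle inequality,
\[
\|W^{1/2}\chi[\nu]\|^2\le\eta^{F(\nu)}z^w(m-1)^n .
\]
Finally, for $\eta\le1/2$,
\[
\sum_\nu\eta^{F(\nu)}\le\Big(\sum_{j\ge0}\eta^{(j-1)^2}\Big)^n\le(1+3\eta)^n .
\]
This proves Eq.~\eqref{eq:prod}. \hfill$\square$

\section{\label{app:extent}Proof of Lemma~\ref{lem:extent}}

Occupations here refer to the orbital basis of the network.

\emph{Part (a).} Let $Q_j$ project onto the configurations in which the $(n/2)$th electron from the left occupies orbital $j$. These $2N$ projectors are orthogonal and sum to the identity on $n$-electron states. Each acts only on the first $j$ orbitals, so $Q_j\psi$ has Schmidt rank at most $D$ across the cut after $j$. Both sides of that cut hold $n/2$ electrons. The Schmidt decomposition is thus a sum of $(2,n/2)$-products whose coefficients add to at most $\sqrt D\,\|Q_j\psi\|$. The claim follows from $\sum_j\|Q_j\psi\|\le\sqrt{2N}$.

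\emph{Part (b).} Root the tree, which then has $4N-2$ edges, and let $r=\lfloor n/m\rfloor+1$. Given a configuration, work upward from the leaves. The count of a leaf is its occupation. The count of any other node is the sum of the counts of the children still attached to it. Cut the edge above a node when its count is at least $r$.

Each resulting piece holds at most $2(r-1)\le2n/m$ electrons. Each cut removes more than $n/m$ electrons, so there are at most $m-1$ cuts. Record the cut edges and the count below each. There are at most $(4Nn)^{m-1}$ records, and their projectors $Q$ are orthogonal and sum to the identity.

Once the cuts are specified, each count depends only on the occupations in its own piece. A configuration produces a given record exactly when the counts below uncut edges are less than $r$ and the counts below cut edges have the recorded values. Hence $Q$ is a product of projectors on the pieces, and $Q\psi$ still has Schmidt rank at most $D$ across each cut edge. Every piece has a definite electron number in $Q\psi$, so reordering pieces produces only an overall sign.

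Split off a lowest piece by a Schmidt decomposition with at most $D$ terms. Each remaining Schmidt vector is obtained by contracting $Q\psi$ with a vector on that piece, so its ranks across the other cut edges are still at most $D$. Repeating this expresses $Q\psi$ through at most $D^{m-1}$ orthonormal $(m,2n/m)$-products. Their coefficients have absolute sum at most $D^{(m-1)/2}\|Q\psi\|$. The claim follows from $\sum_Q\|Q\psi\|\le(4Nn)^{(m-1)/2}$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{orfh} R. Kojima, M. Kamoshita, and K. Kanno, arXiv:2402.11869.
\bibitem{liebwu} E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. \textbf{20}, 1445 (1968).
\bibitem{white} S. R. White, Phys. Rev. Lett. \textbf{69}, 2863 (1992).
\bibitem{wang} L. Wang, J. T. Cantin, S. Patel, I. Loaiza, R. Huang, and A. F. Izmaylov, arXiv:2507.15166.
\bibitem{kalev} A. Kalev and I. Hen, arXiv:2606.11455.
\bibitem{krumnow} C. Krumnow, L. Veis, \"O. Legeza, and J. Eisert, Phys. Rev. Lett. \textbf{117}, 210402 (2016).
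\bibitem{werner} M. A. Werner, G. Friesecke, A. Menczer, K. Kap\'as, and \"O. Legeza, arXiv:2609.11811.
\bibitem{graswald} B. R. Graswald and G. Friesecke, arXiv:2103.15658.
\bibitem{anschuetz} E. R. Anschuetz, C.-F. Chen, B. T. Kiani, and R. King, arXiv:2408.15699.
\bibitem{herasymenko} Y. Herasymenko, A. Anshu, B. Terhal, and J. Helsen, arXiv:2307.13730.
\bibitem{wei} F. Wei, K.-W. Wu, Z. Liu, and Z.-W. Liu, arXiv:2610.02172.
\bibitem{reardon} O. Reardon-Smith, arXiv:2610.03699.
\bibitem{liu} Y.-K. Liu, M. Christandl, and F. Verstraete, Phys. Rev. Lett. \textbf{98}, 110503 (2007).
\bibitem{kugel} K. I. Kugel and D. I. Khomskii, Sov. Phys. Usp. \textbf{25}, 231 (1982).
\bibitem{bravyivyalyi} S. Bravyi and M. Vyalyi, Quantum Inf. Comput. \textbf{5}, 187 (2005).
\bibitem{hastings} M. B. Hastings, arXiv:1201.3387.
\bibitem{schulz} H. Schulz, J. Phys. C \textbf{18}, 581 (1985).
\bibitem{shastry} B. S. Shastry, Phys. Rev. Lett. \textbf{56}, 1529 (1986).
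\bibitem{mss} A. W. Marcus, D. A. Spielman, and N. Srivastava, SIAM J. Comput. \textbf{47}, 2488 (2018).
\bibitem{cohen} M. B. Cohen, Ramanujan graphs in polynomial time, in \emph{Proc. 57th IEEE FOCS} (2016).
\bibitem{leurgans} S. E. Leurgans, R. T. Ross, and R. B. Abel, SIAM J. Matrix Anal. Appl. \textbf{14}, 1064 (1993).
\bibitem{extent} S. Bravyi, D. Browne, P. Calpin, E. Campbell, D. Gosset, and M. Howard, Quantum \textbf{3}, 181 (2019).
\bibitem{haque} M. Haque, O. S. Zozulya, and K. Schoutens, arXiv:0905.4024.
\bibitem{gigena} N. Gigena and R. Rossignoli, arXiv:1704.08091.
\bibitem{qsci} K. Kanno \emph{et al.}, arXiv:2302.11320.
\bibitem{kivlichan} I. D. Kivlichan \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 110501 (2018).
\bibitem{puri} S. Puri, P. S. Tarabunga, and P. Sierant, arXiv:2609.25458.
\end{thebibliography}

\end{document}
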